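\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}

\title{Tensorization and short-time behavior of entropy contraction\\ in quantum Markov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

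\begin{abstract}
The contraction of the quantum relative entropy with respect to a fixed reference state is analyzed for channels and for Lindblad equations on matrix algebras. The contraction coefficient is known not to tensorize, and its tensor-stable complete version can equal one for a strictly contractive channel. It is shown that the distance of the coefficient from one nevertheless tensorizes for all channels. The loss is logarithmic in the smallest eigenvalue of the single-site reference states and does not depend on the number of sites. For primitive Lindblad equations the leading term in the short-time expansion of the coefficient is determined, including its constant. On a $d$-level system this term has order at most $2d-1$, and a primitive channel contracts the relative entropy strictly after at most $2d-2$ steps. Both bounds are attained for every $d\ge2$.
\end{abstract}

\section{Introduction}

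We consider quantum channels, i.e., completely positive, trace preserving maps $\Phi\colon M_d\to M_{d'}$ between algebras of complex matrices, $d\ge2$, together with a reference state $\sigma$. The loss of relative entropy $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$ under $\Phi$ is measured by the \emph{contraction coefficient} (or strong data processing constant)
\begin{equation}\label{eta}
 \eta(\Phi,\sigma):=\sup_{\rho\ne\sigma}\frac{D(\Phi(\rho)\|\Phi(\sigma))}{D(\rho\|\sigma)}\in[0,1],
\end{equation}
where $\rho$ runs through all states. We take $\sigma$ and $\Phi(\sigma)$ to be faithful, i.e., positive definite. This can be arranged by passing to their supports.

For classical channels the coefficient of a tensor product equals the largest coefficient of the factors, see \cite{AG}. This property makes $\eta$ useful for systems with many components. For quantum channels it fails, as was recently shown in \cite{Cao}, and it is an open problem to what extent tensorization survives, cf.\ \cite{HGNW}. The basic question is whether entangled inputs can destroy strict contraction altogether, i.e., whether
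\begin{equation}\label{question}
 \eta(\Phi,\sigma)<1\quad\text{implies}\quad
 \eta_\infty(\Phi,\sigma):=\sup_{n\in\N}\eta(\Phi^{\otimes n},\sigma^{\otimes n})<1 .
\end{equation}

Bounds that are uniform in $n$ have been obtained for products of reversible, unital, or generalized depolarizing semigroups \cite{TPK,MSW,BDR}. The standard general tool is the complete version of \eqref{eta} from \cite{GR}, which allows for a noiseless ancilla and does tensorize; see \cite{GG2} for recent estimates without detailed balance. However, this tool cannot answer \eqref{question}. Complete entropy inequalities may fail when the ordinary ones hold \cite{GG1,LWW}, and the complete coefficient equals one already for the amplitude damping channel (Example~\ref{ex:damping}).

In this paper we prove \eqref{question} for all channels, in the quantitative form
\begin{equation}\label{main-intro}
 \frac{1-\eta(\Phi,\sigma)}{C\log\|\sigma^{-1}\|}\ \le\ 1-\eta_\infty(\Phi,\sigma)\ \le\ 1-\eta(\Phi,\sigma)
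\end{equation}
with an absolute constant $C$. The factors of the product may also be different, and no symmetry is assumed.

We then apply \eqref{main-intro} to the discrete-time and continuous-time systems
\begin{align}
 \rho_{k+1}&=\Phi(\rho_k),\qquad k\in\N_0,\label{disc}\\
 \dot\rho&=\cL(\rho):=-i[H,\rho]+\sum_j\Big(V_j\rho V_j^*-\tfrac12V_j^*V_j\rho-\tfrac12\rho V_j^*V_j\Big),\qquad t>0,\label{cont}
\end{align}
on $M_d$, where $H=H^*$. We call them \emph{primitive} if every state converges to one and the same faithful state $\sigma$. Even then the relative entropy need not decrease in the first steps of \eqref{disc}, or to first order in $t$ in \eqref{cont}. For unital semigroups this was studied in \cite{LaR}, where strict contraction at all positive times is proved. First-order decay is treated in \cite{GG1}, and hypocoercive estimates in Hilbert space norms are given in \cite{FLT,LL}. We determine the longest possible delay in both systems, and the exact leading term of $1-\eta(e^{t\cL},\sigma)$ when first-order decay fails.

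Section~\ref{sec:prelim} collects the notation and the known results that we use. The tensorization theorem is proved in Section~\ref{sec:tensor}. In Section~\ref{sec:index} we compute the maximal hypocontractivity index of \eqref{disc} and the maximal hypocoercivity index of \eqref{cont}. The short-time expansion is derived in Section~\ref{sec:short}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for operator norms, $\|\cdot\|_p$ for Schatten norms, and $\langle x,y\rangle=\tr(x^*y)$. The adjoints of $\Phi$ and $\cL$ with respect to this inner product are $\Phi^\dagger$ and $\cL^\dagger$. Throughout, $\omega:=\Phi(\sigma)$. For a faithful state $\sigma$ we set $\ell(\sigma):=\log\|\sigma^{-1}\|\ge\log d$ and
\[
 \|a\|_{p,\sigma}:=\|\sigma^{\frac1{2p}}a\sigma^{\frac1{2p}}\|_p,\qquad
 K_\sigma a:=[\log\sigma,a],\qquad
 J_\sigma a:=\int_0^1\sigma^ra\sigma^{1-r}\,dr .
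\]
The space $M_d$ with the norm $\|\cdot\|_{p,\sigma}$ is denoted by $L_p(\sigma)$. The inner product of $L_2(\sigma)$ is $\langle a,c\rangle_\sigma=\tr(a^*\sigma^{1/2}c\sigma^{1/2})$, and $L_2^0(\sigma):=\{a:\tr\sigma a=0\}$ is the orthogonal complement of $I$. The map $K_\sigma$ is a derivation, it is self-adjoint for $\langle\cdot,\cdot\rangle$, and $e^{zK_\sigma}a=\sigma^za\sigma^{-z}$. Hence
\begin{equation}\label{eigen}
 K_\sigma a=\kappa a\quad\Longrightarrow\quad\langle a,c\rangle_\sigma=e^{\kappa/2}\tr(\sigma a^*c)\quad\text{for all }c\in M_d.
\end{equation}

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item One has $\Phi^\dagger(b)^*\Phi^\dagger(b)\le\Phi^\dagger(b^*b)$. The matrices $b$ for which equality holds for both $b$ and $b^*$ form a unital $*$-algebra, the \emph{multiplicative domain}, and $\Phi^\dagger$ is multiplicative on it \cite{Choi}.
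\item The spaces $L_p(\sigma)$, $1\le p\le\infty$, form a complex interpolation scale, with equality of norms. Thus the theorems of Riesz--Thorin and Stein apply to them \cite{Kos,Bei}.
\item The sandwiched R\'enyi divergence $D_\alpha(\rho\|\sigma):=\frac{\alpha}{\alpha-1}\log\|\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\|_\alpha$ converges to $D(\rho\|\sigma)$ for $\alpha\to1$ \cite{MDSFT}.
\item For traceless Hermitian $X\to0$ one has $D(\sigma+X\|\sigma)=\frac12\langle X,J_\sigma^{-1}X\rangle+\cO(\|X\|_2^3)$, see e.g.\ \cite{LR}.
\end{enumerate}

\begin{definition}
The map $\Phi^\dagger$ sends $I$ to $I$ and $L_2^0(\omega)$ into $L_2^0(\sigma)$. We denote the norm of $\Phi^\dagger\colon L_2^0(\omega)\to L_2^0(\sigma)$ by $\mu(\Phi,\sigma)$.
\end{definition}

The number $\mu^2$ is the contraction coefficient of a quantum $\chi^2$-divergence, and it tensorizes exactly \cite{CL}. To compare different weighted norms we use the strip $\Sigma:=\{z\in\C:|\Re z|\le\frac14\}$ and the maps
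\begin{equation}\label{S}
 S(\omega^{1/4}b\,\omega^{1/4}):=\sigma^{1/4}\Phi^\dagger(b)\sigma^{1/4},\qquad S_z:=e^{zK_\sigma}Se^{-zK_\omega}.
\end{equation}
The following property is well known.

\begin{lemma}\label{lem:strip}
For all $z\in\Sigma$, the map $S_z$ is a contraction with respect to $\|\cdot\|_2$. In particular, $\mu(\Phi,\sigma)\le1$.
\end{lemma}
\begin{proof}
We have $S_{-1/4}(b\,\omega^{1/2})=\Phi^\dagger(b)\sigma^{1/2}$ and $S_{1/4}(\omega^{1/2}b)=\sigma^{1/2}\Phi^\dagger(b)$. Both maps are contractions by (F1). Since $\|S_z\|$ depends only on $\Re z$, the three lines theorem gives the claim.
\end{proof}

Finally, we recall two indices of linear systems and their meaning, see \cite{AAC,AAM} and \cite[Corollary 3.9, Theorem 4.5]{AEMN}.

\begin{theorem}\label{thm:linear}
Let $B_d$ and $B_c$ be operators on a finite-dimensional Hilbert space.
\begin{enumerate}
\item Let $\|B_d\|\le1$. Then $B_d^k\to0$ if and only if $\sum_{j=0}^m(B_d^*)^j(I-B_d^*B_d)B_d^j>0$ for some $m\in\N_0$. The least such $m$ is the \emph{hypocontractivity index} $m_{dHC}$. It is also the least $m$ with $\|B_d^{m+1}\|<1$.
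\item Let $B_H:=\frac12(B_c+B_c^*)\ge0$. Then $e^{-tB_c}\to0$ for $t\to\infty$ if and only if $\sum_{j=0}^m(B_c^*)^jB_HB_c^j>0$ for some $m\in\N_0$. The least such $m$ is the \emph{hypocoercivity index} $m_{HC}$, and there is $c>0$ with
\[
 \|e^{-tB_c}\|=1-c\,t^{2m_{HC}+1}+\cO(t^{2m_{HC}+2})\quad\text{for }t\to0+.
\]
\end{enumerate}
\end{theorem}

If $\sigma$ is a faithful invariant state of \eqref{disc} or \eqref{cont}, the \emph{index of the system} is that of $B_d=\Phi^\dagger$, respectively $B_c=-\cL^\dagger$, on $L_2^0(\sigma)$. By Lemma~\ref{lem:strip} these operators satisfy the hypotheses of Theorem~\ref{thm:linear}, and so the index exists exactly for primitive systems.

\section{Tensorization of entropy contraction}\label{sec:tensor}

In this section we show that $1-\eta$ and $1-\eta_\infty$ both lie between two multiples of $1-\mu^2$.

\subsection{Lower bound for product channels}

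The lower bound rests on a hypercontractive estimate. Deriving such an estimate, uniformly in the number of factors, from an $L_2\to L_4$ bound and interpolation is the method used for reversible semigroups in \cite{TPK}. The first lemma is a matrix version of the usual induction for Bonami's inequality \cite{Bon}.

Let $\sigma_i\in M_{d_i}$, $d_i\ge2$, be faithful states, $\sigma=\sigma_1\otimes\dots\otimes\sigma_n$, and
\[
 T_i(z)a:=za+(1-z)\tr(\sigma_ia)I\quad(z\in\C),\qquad\lambda_i:=\|\sigma_i^{-1}\|^{-5/2}.
\]
Thus $T_i(z)$ fixes $I$ and acts on $L_2^0(\sigma_i)$ as multiplication by $z$.

\begin{lemma}\label{lem:24}
The map $T:=T_1(\lambda_1)\otimes\dots\otimes T_n(\lambda_n)$ is a contraction from $L_2(\sigma)$ to $L_4(\sigma)$.
\end{lemma}
\begin{proof}
We use induction on $n$, starting from the trivial scalar case $n=0$. Write $\sigma=\sigma'\otimes\sigma_n$, $T=T'\otimes T_n(\lambda_n)$, and $\delta:=\|\sigma_n^{-1}\|^{-1}\le1/d_n\le\frac12$. Let $f_0=I,f_1,\dots,f_{d_n^2-1}$ be an orthonormal basis of $L_2(\sigma_n)$, and let $a=\sum_ja_j\otimes f_j$. Then $\|a\|_{2,\sigma}^2=\sum_j\|a_j\|_{2,\sigma'}^2$, and $\sigma^{1/8}(Ta)\sigma^{1/8}=x+y$ with
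\[
 x=x_0\otimes\sigma_n^{1/4},\qquad y=\lambda_n\sum_{j\ge1}x_j\otimes\sigma_n^{1/8}f_j\sigma_n^{1/8},\qquad x_j:=\sigma'^{1/8}(T'a_j)\sigma'^{1/8}.
\]
The induction hypothesis gives $\|x_j\|_4\le\|a_j\|_{2,\sigma'}$. Moreover, $\|f_j\|_{4,\sigma_n}\le\delta^{-1/4}\|f_j\|_{2,\sigma_n}=\delta^{-1/4}$. Since $\lambda_n^2d_n^2\delta^{-1/2}\le\delta^{5/2}\le\frac14$, the triangle and Cauchy--Schwarz inequalities yield
\begin{equation}\label{xy}
 \|x\|_4^2\le\|a_0\|_{2,\sigma'}^2,\qquad 4\|y\|_4^2\le\sum_{j\ge1}\|a_j\|_{2,\sigma'}^2 .
\end{equation}
Now expand $\|x+y\|_4^4=\tr\big[\big((x+y)^*(x+y)\big)^2\big]$. The terms with exactly one factor $y$ or $y^*$ vanish, because they contain $\tr(\sigma_nf_j)=0$ or its conjugate. H\"older's inequality for the other terms gives
\[
 \|x+y\|_4^4\le\|x\|_4^4+6\|x\|_4^2\|y\|_4^2+4\|x\|_4\|y\|_4^3+\|y\|_4^4\le\big(\|x\|_4^2+4\|y\|_4^2\big)^2 .
\]
Together with \eqref{xy} this proves the claim.
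\end{proof}

That hypercontractivity implies entropy contraction goes back to \cite{AG}; for quantum channels see \cite{GW}. We include a proof of the version that we need.

\begin{lemma}\label{lem:hc}
If $\Phi^\dagger\colon L_2(\omega)\to L_q(\sigma)$ is a contraction for some $2\le q<\infty$, then $\eta(\Phi,\sigma)\le2/q$.
\end{lemma}
\begin{proof}
The map $\Phi^\dagger$ is also a contraction from $L_\infty(\omega)$ to $L_\infty(\sigma)$. By (F2) it is therefore a contraction from $L_{2/\varepsilon}(\omega)$ to $L_{q/\varepsilon}(\sigma)$ for $0<\varepsilon<1$. For a state $\rho$ and conjugate exponents $p,p'$, duality of the Schatten norms gives
\[
 \sup_{\|a\|_{p,\sigma}\le1}|\tr\rho a|=\|\sigma^{-\frac1{2p}}\rho\,\sigma^{-\frac1{2p}}\|_{p'}=\exp\big(D_{p'}(\rho\|\sigma)/p\big).
\]
From $\tr\Phi(\rho)b=\tr\rho\,\Phi^\dagger(b)$ we thus obtain
$\frac\varepsilon2D_{(2/\varepsilon)'}(\Phi(\rho)\|\omega)\le\frac\varepsilon qD_{(q/\varepsilon)'}(\rho\|\sigma)$.
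Divide by $\varepsilon$, let $\varepsilon\to0$, and use (F3).
\end{proof}

\begin{proposition}\label{prop:lower}
For arbitrary channels $\Phi_1,\dots,\Phi_n$ with reference states $\sigma_1,\dots,\sigma_n$,
\[
 1-\eta\Big(\bigotimes_i\Phi_i,\bigotimes_i\sigma_i\Big)\ \ge\ \min_i\frac{1-\mu(\Phi_i,\sigma_i)^2}{10\,\ell(\sigma_i)} .
\]
\end{proposition}
\begin{proof}
Let $\mu_i:=\mu(\Phi_i,\sigma_i)$, and denote the right-hand side by $\theta/2$. Then $0\le\theta<1$ and
\begin{equation}\label{theta}
 \lambda_i^{2\theta}=e^{-5\theta\ell(\sigma_i)}\ge e^{-(1-\mu_i^2)}\ge\mu_i^2 .
\end{equation}
Consider the analytic family $T(z):=\bigotimes_iT_i(\lambda_i^z)$, $0\le\Re z\le1$. For $y\in\R$, the map $T(iy)$ is unitary on $L_2(\sigma)$, and $T(1+iy)=T(1)T(iy)$ is a contraction from $L_2(\sigma)$ to $L_4(\sigma)$ by Lemma~\ref{lem:24}. By (F2), $T(\theta)$ is a contraction from $L_2(\sigma)$ to $L_q(\sigma)$, where $\frac1q=\frac12-\frac\theta4$.

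The map $R_i:=T_i(\lambda_i^{-\theta})\Phi_i^\dagger$ fixes $I$. By \eqref{theta} it sends $L_2^0(\Phi_i(\sigma_i))$ contractively into $L_2^0(\sigma_i)$. Hence each $R_i$ is a contraction between Hilbert spaces, and so is their tensor product. Consequently,
\[
 \Big(\bigotimes_i\Phi_i\Big)^\dagger=T(\theta)\bigotimes_iR_i
\]
is a contraction from $L_2$ to $L_q$. Lemma~\ref{lem:hc} gives $\eta\le2/q=1-\theta/2$.
\end{proof}

\subsection{Upper bound for a single channel}

Linearizing \eqref{eta} at $\sigma$ gives a contraction estimate in the norm induced by $J_\sigma$, as in \cite{LR}. This is not the norm of $L_2(\sigma)$, and the ratio of the two is unbounded as $\sigma$ degenerates. The next lemma transfers a gap from one norm to the other at the cost of an absolute constant.

\begin{lemma}\label{lem:transfer}
There is an absolute constant $C_0$ with the following property. Let $K_1,K_2$ be self-adjoint operators on finite-dimensional Hilbert spaces $\mathcal H_1,\mathcal H_2$, let $A\colon\mathcal H_2\to\mathcal H_1$ be linear, and let $\eta\in[0,1]$. Suppose that $A_z:=e^{zK_1}Ae^{-zK_2}$ is a contraction for all $z\in\Sigma$, and that
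\begin{equation}\label{avg}
 \int_{-1/4}^{1/4}\|e^{sK_1}Av\|^2\,ds\le\eta\int_{-1/4}^{1/4}\|e^{sK_2}v\|^2\,ds\quad\text{for all }v\in\mathcal H_2 .
\end{equation}
Then $1-\eta\le C_0(1-\|A\|^2)$.
\end{lemma}
\begin{proof}
All integrals in $s$ are taken over $[-\frac14,\frac14]$. Let $K:=K_1\oplus K_2$. For $\xi=(u,v)\in\mathcal H_1\oplus\mathcal H_2$ we define
\[
 h_\xi(z):=\|u\|^2+\|v\|^2-2\Re\langle u,A_zv\rangle .
\]
This function is harmonic, bounded and nonnegative on $\Sigma$, and $h_\xi(z+it)=h_{e^{-itK}\xi}(z)$ for $t\in\R$.

We first record two inequalities of Harnack type. For $|s|<\frac14$, the Poisson formula for the strip reads
\[
 h_\xi(s+it)=\sum_\pm\int_\R P_s^\pm(t-y)\,h_\xi(\pm\tfrac14+iy)\,dy,\qquad
 P_s^\pm(y)=\frac{\cos2\pi s}{\cosh2\pi y\mp\sin2\pi s}.
\]
Clearly $P_0^\pm(t-y)\le e^{2\pi|t|}P_0^\pm(y)$. Furthermore, $\int_0^1P_s^\pm(t-y)\,dt$ is at most $1$ for all $y$, and at most $2/\cosh2\pi(|y|-1)$ for $|y|\ge2$. It is therefore bounded by $C_1P_0^\pm(y)$ with an absolute constant $C_1$. Hence
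\begin{equation}\label{harnack}
 h_\xi(it)\le e^{2\pi|t|}h_\xi(0),\qquad\int_0^1h_\xi(s+it)\,dt\le C_1h_\xi(0).
\end{equation}

For every $\zeta=(u,v)$, assumption \eqref{avg} and the Cauchy--Schwarz inequality give
\[
 \int h_{e^{sK}\zeta}(s)\,ds=\int\Big(\|e^{sK}\zeta\|^2-2\Re\langle e^{sK_1}u,e^{sK_1}Av\rangle\Big)ds\ge(1-\sqrt\eta)\int\|e^{sK}\zeta\|^2\,ds .
\]
We apply this to $e^{-itK}\zeta$, integrate over $t\in[0,1]$, and use the second estimate in \eqref{harnack}. The result is
\begin{equation}\label{center}
 (1-\sqrt\eta)\int\|e^{sK}\zeta\|^2\,ds\le C_1\int h_{e^{sK}\zeta}(0)\,ds .
\end{equation}

Now choose unit vectors $u,v$ with $\langle u,Av\rangle=\|A\|$, and set $\xi:=(u,v)$. Then $\|\xi\|^2=2$ and $h_\xi(0)=2(1-\|A\|)$. We localize $\xi$ in the spectrum of $K$ by setting
\[
 \xi_a:=e^{-(K-a)^2/2}\xi,\quad a\in\R,\qquad\text{so that}\qquad e^{sK}\xi_a=e^{sa+s^2/2}\,\xi_{a+s}.
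\]
Insert $\zeta=\xi_a$ in \eqref{center}, divide by $G(a):=\int e^{2sa}\,ds$, and integrate over $a\in\R$. With $x=a+s$ we obtain
\[
 (1-\sqrt\eta)\int_\R W(x)\|\xi_x\|^2\,dx\le C_1\int_\R W(x)h_{\xi_x}(0)\,dx,\qquad W(x):=\int\frac{e^{2sx-s^2}}{G(x-s)}\,ds .
\]
Since $|(\log G)'|\le\frac12$, we have $e^{-3/16}\le W\le e^{1/8}$. So $W$ may be dropped on both sides if $C_1$ is replaced by $2C_1$.

It remains to evaluate the two integrals. For $\kappa,\kappa'\in\R$,
\[
 \int_\R e^{-(\kappa-x)^2/2}e^{-(\kappa'-x)^2/2}\,dx=\sqrt\pi\,e^{-(\kappa-\kappa')^2/4}=\int_\R e^{-t^2}e^{it(\kappa-\kappa')}\,dt .
\]
We expand $\xi$ in eigenvectors of $K$ and use that $\zeta\mapsto h_\zeta(0)$ is a Hermitian form. This gives $\int_\R\|\xi_x\|^2\,dx=2\sqrt\pi$ and, by \eqref{harnack},
\[
 \int_\R h_{\xi_x}(0)\,dx=\int_\R e^{-t^2}h_\xi(it)\,dt\le2\sqrt\pi\,e^{\pi^2}h_\xi(0).
\]
Thus $1-\sqrt\eta\le4e^{\pi^2}C_1(1-\|A\|)$, and the claim holds with $C_0=8e^{\pi^2}C_1$.
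\end{proof}

\begin{proposition}\label{prop:upper}
Every channel satisfies $1-\eta(\Phi,\sigma)\le C_0\big(1-\mu(\Phi,\sigma)^2\big)$.
\end{proposition}
\begin{proof}
Let $\eta:=\eta(\Phi,\sigma)$. By (F4),
\begin{equation}\label{bkm}
 \langle\Phi(X),J_\omega^{-1}\Phi(X)\rangle\le\eta\,\langle X,J_\sigma^{-1}X\rangle
\end{equation}
for traceless Hermitian $X$. The maps $\Phi$, $J_\sigma$, $J_\omega$ preserve Hermiticity. Hence both sides of \eqref{bkm} split into the contributions of the Hermitian and the skew-Hermitian part of $X$, and \eqref{bkm} holds for all traceless $X$.

Given $b\in M_{d'}$, let $a:=\Phi^\dagger(b)-\tr(\omega b)I$ and $X:=J_\sigma a$. Then $\tr X=\tr\sigma a=0$, and
\[
 \langle a,J_\sigma a\rangle=\langle\Phi(X),b\rangle\le\langle\Phi(X),J_\omega^{-1}\Phi(X)\rangle^{1/2}\langle b,J_\omega b\rangle^{1/2}.
\]
By \eqref{bkm} this implies $\langle a,J_\sigma a\rangle\le\eta\langle b,J_\omega b\rangle$.

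Let $A$ be the orthogonal projection onto $\{\omega^{1/2}\}^\perp$ followed by the map $S$ from \eqref{S}. Then $\|A\|=\mu(\Phi,\sigma)$. The projection commutes with $K_\omega$, so $e^{zK_\sigma}Ae^{-zK_\omega}$ is a contraction on $\Sigma$ by Lemma~\ref{lem:strip}. For $v=\omega^{1/4}b\,\omega^{1/4}$ we have $Av=\sigma^{1/4}a\sigma^{1/4}$, and the substitution $r=\frac12+2s$ gives
\[
 \langle b,J_\omega b\rangle=2\int_{-1/4}^{1/4}\|e^{sK_\omega}v\|_2^2\,ds,\qquad
 \langle a,J_\sigma a\rangle=2\int_{-1/4}^{1/4}\|e^{sK_\sigma}Av\|_2^2\,ds .
\]
So \eqref{avg} holds, and Lemma~\ref{lem:transfer} applies.
\end{proof}

The two propositions combine to the main result of this section.

\begin{theorem}\label{thm:tensor}
For all $n\in\N$ and all channels $\Phi_1,\dots,\Phi_n$ with reference states $\sigma_1,\dots,\sigma_n$,
\begin{equation}\label{tensor}
 \min_i\frac{1-\eta(\Phi_i,\sigma_i)}{10\,C_0\,\ell(\sigma_i)}\ \le\ 1-\eta\Big(\bigotimes_i\Phi_i,\bigotimes_i\sigma_i\Big)\ \le\ \min_i\big(1-\eta(\Phi_i,\sigma_i)\big).
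\end{equation}
Moreover, the coefficients of any pair $(\Phi,\sigma)$ satisfy
\begin{equation}\label{chain}
 \frac{1-\mu^2}{10\,\ell(\sigma)}\ \le\ 1-\eta_\infty\ \le\ 1-\eta\ \le\ C_0(1-\mu^2).
\end{equation}
In particular, the conditions $\eta<1$, $\eta_\infty<1$, and $\mu<1$ are equivalent.
\end{theorem}
\begin{proof}
For the upper bound in \eqref{tensor}, test \eqref{eta} with product states that differ from the reference state in only one factor. The other inequalities follow from Propositions~\ref{prop:lower} and~\ref{prop:upper}.
\end{proof}

For semigroups, \eqref{tensor} shows that modified logarithmic Sobolev inequalities tensorize up to the same factor, without any detailed balance condition.

\begin{corollary}
Let $\cL_i(\sigma_i)=0$ and $\eta(e^{t\cL_i},\sigma_i)\le e^{-\alpha t}$ for all $t\ge0$ and $i=1,\dots,n$. Then
\[
 \eta\Big(\bigotimes_ie^{t\cL_i},\bigotimes_i\sigma_i\Big)\le e^{-\alpha t/M},\qquad M:=10\,C_0\max_i\ell(\sigma_i).
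\]
\end{corollary}
\begin{proof}
The left-hand side is submultiplicative in $t$. By \eqref{tensor} it is thus at most $\big(1-(1-e^{-\alpha t/k})/M\big)^k$ for every $k\in\N$. Let $k\to\infty$.
\end{proof}

\begin{remark}\label{rem:sharp}
The logarithm in the first inequality of \eqref{chain} is needed even for one classical bit. For $0<\delta<\frac12$ take $\sigma=\operatorname{diag}(1-\delta,\delta)$. Let $\Phi$ delete the off-diagonal entries and then move the first level to the second with probability $\delta/(1-\delta)$. Then $\omega=\operatorname{diag}(1-2\delta,2\delta)$ and $\mu^2=\frac{1-2\delta}{2(1-\delta)}\le\frac12$, while $\rho=\operatorname{diag}(0,1)$ shows that $1-\eta\le\log2/\ell(\sigma)$. We do not know whether the logarithm is also needed in \eqref{tensor}.
\end{remark}

\subsection{An example without complete contraction}

The complete coefficient of \cite{GR} is the supremum of
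\begin{equation}\label{complete}
 \frac{D\big((\Phi\otimes\mathrm{id})(\rho)\,\|\,\omega\otimes\rho_R\big)}{D(\rho\,\|\,\sigma\otimes\rho_R)}
\end{equation}
over all ancillas $R$ and all joint states $\rho$ with marginal $\rho_R$. The following example shows that Theorem~\ref{thm:tensor} cannot be obtained through this quantity.

\begin{example}\label{ex:damping}
Let $0<\gamma<1$, $\sigma=\frac12I\in M_2$, and $\Phi(\rho)=A_1\rho A_1^*+A_2\rho A_2^*$ with
\[
 A_1=\begin{bmatrix}1&0\\0&\sqrt{1-\gamma}\end{bmatrix},\qquad A_2=\begin{bmatrix}0&\sqrt\gamma\\0&0\end{bmatrix}.
\]
Then $\omega=\frac12\operatorname{diag}(1+\gamma,1-\gamma)$. On $L_2^0(\omega)$, the map $\Phi^\dagger$ multiplies the squared norm of diagonal matrices by $\frac{1-\gamma}{1+\gamma}$, and that of off-diagonal matrices by the square root of this number. Hence \eqref{chain} gives
\[
 \eta_\infty(\Phi,\sigma)\le1-\frac1{10\log2}\bigg(1-\sqrt{\frac{1-\gamma}{1+\gamma}}\,\bigg)<1 .
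\]
On the other hand, let $E_{jk}$ be the matrix units and
\[
 \rho=\sigma\otimes\operatorname{diag}(1-\delta,\delta)+\varepsilon(E_{21}\otimes E_{12}+E_{12}\otimes E_{21}).
\]
The channel $\Phi\otimes\mathrm{id}$ multiplies the perturbation by $\sqrt{1-\gamma}$. By (F4), the limit of \eqref{complete} for $\varepsilon\to0$ is
\[
 \frac{(1-\gamma)\,\Lambda(1-\delta,\delta)}{\Lambda\big((1-\gamma)(1-\delta),(1+\gamma)\delta\big)},\qquad\Lambda(x,y):=\frac{x-y}{\log x-\log y}.
\]
This tends to $1$ for $\delta\to0$. So the complete coefficient equals $1$.
\end{example}

By Theorem~\ref{thm:tensor}, the onset of entropy contraction is governed by the linear indices from Theorem~\ref{thm:linear}, for any number of copies. Next we ask how large these indices can be.

\section{Maximal hypocontractivity and hypocoercivity index}\label{sec:index}

Since $\dim L_2^0(\sigma)=d^2-1$, linear algebra bounds both indices by $d^2-2$. The sharp bounds are linear in $d$, because the subspaces that define the indices are algebras.

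Every unital $*$-subalgebra $\cN\subset M_d$ is isomorphic to a sum $M_{n_1}\oplus\dots\oplus M_{n_p}$. It is a \emph{factor} if $p=1$. We set
\[
 r(\cN):=\sum_in_i,\qquad w(\cN):=\sum_i(2n_i-1).
\]

\subsection{Discrete-time systems}

The first lemma is known from the theory of sufficiency \cite{AC,Petz}. We give a short proof.

\begin{lemma}\label{lem:algebra}
For every channel, $\cN:=\{b:\|\Phi^\dagger(b)\|_{2,\sigma}=\|b\|_{2,\omega}\}$ is a unital $*$-algebra.
\end{lemma}
\begin{proof}
As $\Phi^\dagger$ is a contraction, $\cN$ is a subspace. It contains $I$ and is closed under adjoints. Let $b\in\cN$ and $v=\omega^{1/4}b\,\omega^{1/4}$. By Lemma~\ref{lem:strip}, the holomorphic function $\langle Sv,S_zv\rangle$ attains its maximal modulus on $\Sigma$ at $z=0$, so it is constant. Equality in the Cauchy--Schwarz inequality gives $S_zv=Sv$. For $z=it$ this reads
\[
 Se^{-itK_\omega}v=e^{-itK_\sigma}Sv,\qquad t\in\R .
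\]
Hence $\cN$ is invariant under $K_\omega$, and it is spanned by matrices $b$ with
\begin{equation}\label{common}
 K_\omega b=\kappa b,\qquad K_\sigma\Phi^\dagger(b)=\kappa\,\Phi^\dagger(b)\qquad\text{for some }\kappa\in\R .
\end{equation}
By \eqref{eigen}, a matrix with \eqref{common} lies in $\cN$ if and only if $\tr\sigma\big(\Phi^\dagger(b^*b)-\Phi^\dagger(b)^*\Phi^\dagger(b)\big)=0$. The same applies to $b^*$. By (F1) and the faithfulness of $\sigma$, $\cN$ is therefore the span of all $b$ in the multiplicative domain that satisfy \eqref{common}. This set is closed under products.
\end{proof}

For unital channels, $m_{dHC}+1$ is the multiplicative index of $\Phi^\dagger$ introduced in \cite{Rah}. In that case the upper bound below is due to \cite{JR}, and so is the idea of counting subalgebras in a chain. As far as we know, it was open whether the bound is attained for general $d$.

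\begin{theorem}\label{thm:disc}
Let \eqref{disc} be primitive on $M_d$. Then
\[
 \eta(\Phi^k,\sigma)=1\quad\text{for }k\le m_{dHC},\qquad\eta_\infty(\Phi^k,\sigma)<1\quad\text{for }k>m_{dHC},
\]
and $m_{dHC}\le2d-3$. For every $d\ge2$ there is a primitive unital channel with $m_{dHC}=2d-3$.
\end{theorem}
\begin{proof}
Since $\mu(\Phi^k,\sigma)=\|B_d^k\|$, the first statement follows from Theorems~\ref{thm:linear}(i) and~\ref{thm:tensor}.

Let $\cN_k$ be the algebra of Lemma~\ref{lem:algebra} for $\Phi^k$. These algebras decrease, $\cN_0=M_d$, and $m_{dHC}+1$ is the first $k$ with $\cN_k=\C I$. We have $\cN_{k+1}=\{b\in\cN_1:\Phi^\dagger(b)\in\cN_k\}$. So the sequence stays constant once two consecutive terms agree, and it must decrease strictly until it reaches $\C I$.

Consider a unital inclusion $\cN'\subset\cN$, with block sizes $n'_j$ and $n_i$. Let $\nu_{ij}\in\N_0$ be the multiplicity of the $j$th block of $\cN'$ in the $i$th block of $\cN$. Then $n_i=\sum_j\nu_{ij}n'_j$, and the matrix $(\nu_{ij})$ has no zero row or column. Therefore
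\[
 w(\cN)\ge\sum_{i,j}\nu_{ij}(2n'_j-1)\ge w(\cN').
\]
Equality throughout forces $(\nu_{ij})$ to be a permutation matrix, i.e., $\cN'=\cN$. As $w(M_d)=2d-1$ and $w(\C I)=1$, we conclude that $m_{dHC}+1\le2d-2$.

To attain the bound, let $e_1,\dots,e_d$ be the standard basis, and define a unitary $U$ by
\[
 Ue_j=e_{j+1}\quad(j\le d-2),\qquad Ue_{d-1}=\frac{e_1+e_d}{\sqrt2},\qquad Ue_d=\frac{e_1-e_d}{\sqrt2}.
\]
With $P:=e_1e_1^*$ and $\Pi(x):=PxP+(I-P)x(I-P)$, let $\Phi(\rho):=\Pi(U\rho U^*)$ and $\sigma=I/d$. Then $\Phi^\dagger(b)=U^*\Pi(b)U$, and $\Pi$ is the orthogonal projection onto the commutant of $P$. By induction, $\cN_k$ is the commutant of the projections $v_jv_j^*$, $0\le j<k$, where $v_j:=U^je_1$. The inner products $g_k:=v_j^*v_{j+k}$ do not depend on $j$, and
\[
 g_1=\dots=g_{d-2}=0,\qquad g_{d-1}=\tfrac1{\sqrt2},\qquad g_d=\tfrac12\ \text{ if }d\ge3 .
\]
Thus $v_{d-2}$ is orthogonal to all other vectors among $v_0,\dots,v_{2d-4}$. Hence $v_{d-2}v_{d-2}^*\in\cN_{2d-3}$, and $\cN_{2d-3}\neq\C I$.

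Now let $b\in\cN_{2d-2}$. Then $bv_j=\beta_jv_j$ and $b^*v_j=\overline{\beta_j}v_j$ for $0\le j\le2d-3$, and non-orthogonal vectors have the same eigenvalue. This gives $\beta_j=\beta_{j+d}=\beta_{j+1}$ for $0\le j\le d-3$, as well as $\beta_0=\beta_{d-1}$. Since $v_0,\dots,v_{d-1}$ span $\C^d$, we get $b=\beta_0I$. So $\Phi$ is primitive and $m_{dHC}=2d-3$.
\end{proof}

\subsection{Continuous-time systems}

Let $\sigma$ be a faithful invariant state of \eqref{cont}. We consider $B:=-\cL^\dagger$ on all of $L_2(\sigma)$, with Hermitian part $B_H\ge0$. Note that $BI=B^*I=0$. In this subsection and in Section~\ref{sec:short} we set
\begin{equation}\label{Nk}
 \cN_0:=M_d,\qquad\cN_1:=\ker B_H,\qquad\cN_{k+1}:=\{b\in\cN_1:Bb\in\cN_k\}=\bigcap_{j=0}^k\ker(B_HB^j).
\end{equation}
Then $m_{HC}+1$ is the first $k$ with $\cN_k=\C I$. As before, the sequence decreases strictly up to this point.

Define $\widehat B(\sigma^{1/4}b\,\sigma^{1/4}):=\sigma^{1/4}(Bb)\sigma^{1/4}$ and $\widehat B_z:=e^{zK_\sigma}\widehat Be^{-zK_\sigma}$. Applying Lemma~\ref{lem:strip} to $e^{t\cL}$ and differentiating at $t=0$ yields
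\begin{equation}\label{accretive}
 \Re\langle v,\widehat B_zv\rangle\ge0\qquad\text{for all }v\in M_d,\ z\in\Sigma .
\end{equation}

\begin{lemma}\label{lem:derivation}
The space $\cN_1$ is invariant under $K_\sigma$, and $\cL^\dagger(b)=i[H,b]$ for $b\in\cN_1$. All $\cN_k$ are unital $*$-algebras.
\end{lemma}
\begin{proof}
Let $b\in\cN_1$ and $v=\sigma^{1/4}b\,\sigma^{1/4}$. The nonnegative harmonic function in \eqref{accretive} vanishes at $z=0$, and hence on $\Sigma$. Taking $z=it$ shows that $e^{-itK_\sigma}b\in\cN_1$. So $\cN_1$ is spanned by eigenvectors of $K_\sigma$. It is closed under adjoints, since $\langle b^*,Bb^*\rangle_\sigma=\langle Bb,b\rangle_\sigma$.

A direct computation gives
\[
 \cL^\dagger(b^*b)-b^*\cL^\dagger(b)-\cL^\dagger(b)^*b=\sum_j[V_j,b]^*[V_j,b].
\]
If $K_\sigma b=\kappa b$, then \eqref{eigen} and $\cL(\sigma)=0$ turn this into
\[
 2\Re\langle b,Bb\rangle_\sigma=e^{\kappa/2}\sum_j\tr\sigma[V_j,b]^*[V_j,b].
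\]
We apply this to $b$ and $b^*$. It follows that $\cN_1$ is the span of those eigenvectors of $K_\sigma$ that commute with all $V_j$ and $V_j^*$. This is a unital $*$-algebra, and on it $\cL^\dagger$ reduces to $i[H,\cdot\,]$. The claim for $\cN_k$ follows by induction from \eqref{Nk} and the Leibniz rule.
\end{proof}

The Leibniz rule restricts the chain \eqref{Nk} further, so that the maximal index is only about half of the discrete one.

\begin{theorem}\label{thm:cont}
Let \eqref{cont} be primitive on $M_d$. Then there are $c_1,c_2,t_0>0$ such that
\begin{equation}\label{order}
 c_1t^{2m_{HC}+1}\le1-\eta_\infty(e^{t\cL},\sigma)\le1-\eta(e^{t\cL},\sigma)\le c_2t^{2m_{HC}+1}\quad\text{for }0<t\le t_0,
\end{equation}
and $m_{HC}\le d-1$. For every $d\ge2$ there is a primitive unital system with $m_{HC}=d-1$.
\end{theorem}
\begin{proof}
Estimate \eqref{order} follows from \eqref{chain} and Theorem~\ref{thm:linear}(ii).

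We claim that $r(\cN_{k+1})<r(\cN_k)$ whenever $\cN_k$ is not a factor. Such a $k$ is at least $1$. Suppose that both numbers equal $r$. Recall that $r(\cN)$ is the largest number of pairwise orthogonal nonzero projections in $\cN$. A family of $r$ such projections in $\cN_{k+1}$ therefore sums to $I$ and consists of minimal projections of $\cN_k$. Every central projection $p$ of $\cN_k$ is a sum of some of them, so $p\in\cN_{k+1}$. Hence $y:=\cL^\dagger(p)$ lies in $\cN_k$ and commutes with $p$. By Lemma~\ref{lem:derivation},
\[
 y=\cL^\dagger(p^2)=py+yp=2py .
\]
As $I-2p$ is invertible, $y=0$. Primitivity then gives $p\in\{0,I\}$. So $\cN_k$ is a factor, which proves the claim.

Let $0=k_0<k_1<\dots<k_s=m_{HC}+1$ be the indices up to $m_{HC}+1$ for which $\cN_k$ is a factor, say $\cN_{k_i}\cong M_{n_i}$. Then $n_0=d$ and $n_s=1$. If an algebra contains a unital copy of $M_n$, then all its block sizes are multiples of $n$. Thus $n_i/n_{i+1}$ is an integer $\ge2$, and $r(\cN_k)$ is a multiple of $n_{i+1}$ for $k\le k_{i+1}$. By the claim, each step $k\to k+1$ with $k_i<k<k_{i+1}$ lowers $r$ by at least $n_{i+1}$. Hence $(k_{i+1}-k_i-1)\,n_{i+1}\le n_i-n_{i+1}$, and
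\[
 m_{HC}+1=\sum_{i<s}(k_{i+1}-k_i)\le\sum_{i<s}\frac{n_i}{n_{i+1}}\le\prod_{i<s}\frac{n_i}{n_{i+1}}=d .
\]

To attain the bound, take $\sigma=I/d$, one jump operator $V=e_1e_1^*$, and $H=\sum_{j<d}(e_je_{j+1}^*+e_{j+1}e_j^*)$. By the proof of Lemma~\ref{lem:derivation}, $\cN_k$ consists of those $b$ for which $\operatorname{ad}_H^j(b)$ commutes with $V$ for all $j<k$. The matrix $\operatorname{ad}_H^j(e_de_d^*)$ is supported on the last $j+1$ coordinates. Therefore $e_de_d^*\in\cN_{d-1}$.

If $b$ lies in all $\cN_k$, then it commutes with the projections onto the vectors $e^{itH}e_1$, $t\in\R$. For $t$ in a short interval these vectors are pairwise non-orthogonal. They span $\C^d$, because $e_1$ is cyclic for $H$. As in the proof of Theorem~\ref{thm:disc}, $b$ is a multiple of $I$. So the system is primitive, and $m_{HC}=d-1$.
\end{proof}

Estimate \eqref{order} identifies the order of the initial decay. For a single copy we now compute its constant.

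\section{Continuous-time systems: sharp short-time decay of the entropy}\label{sec:short}

Let \eqref{cont} be primitive. For positive definite $\rho$ we define the \emph{entropy production} and its Hessian form by
\[
 \cP(\rho):=-\tr\cL(\rho)(\log\rho-\log\sigma),\qquad
 Q_\rho(X):=\frac12\frac{d^2}{d\varepsilon^2}\cP(\rho+\varepsilon X)\Big|_{\varepsilon=0},\quad X=X^* .
\]
The function $\cP$ is smooth and homogeneous of degree one. By \cite{Spohn} it is nonnegative and convex. Faithful states remain faithful under \eqref{cont}, and for them
\begin{equation}\label{loss}
 \Delta_t(\rho):=D(\rho\|\sigma)-D(e^{t\cL}\rho\|\sigma)=t\int_0^1\cP(e^{xt\cL}\rho)\,dx .
\end{equation}

Consider the real subspaces $Z_k:=\{\sigma^{1/2}b\,\sigma^{1/2}:b=b^*\in\cN_k\}$ of the Hermitian matrices, and let $E$ be the orthogonal projection onto the complement of $Z_1$ with respect to $\langle\cdot,\cdot\rangle$. We have $\cL(\sigma^{1/2}b\,\sigma^{1/2})=-\sigma^{1/2}(B^*b)\sigma^{1/2}$, and $B^*=-B$ on $\cN_1$. Hence \eqref{Nk} gives
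\begin{equation}\label{Zk}
 Z_k=\{X=X^*:\ E\cL^jX=0\ \text{ for }0\le j<k\}.
\end{equation}
The first lemma describes $\cP$ near its zeros.

\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}
\item Let $\rho_0\in Z_1$ be positive definite. Then $Q_{\rho_0}(X)=Q_{\rho_0}(EX)\ge0$ for all $X$, and
\[
 \cP(\rho)=Q_{\rho_0}(E\rho)+o(\|E\rho\|_2^2)\quad\text{for }\rho\to\rho_0 .
\]
\item There is $\kappa_0>0$ such that $\cP(\rho)\ge\kappa_0\|E\rho\|_2^2$ for all faithful states $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We first show that $\cP$ vanishes on the positive definite part of $Z_1$. Let $k$ be the image of $\log\sigma$ under the trace preserving conditional expectation onto $\cN_1$. Since $\cN_1$ is invariant under $K_\sigma$, we have $[k,b]=[\log\sigma,b]$ for $b\in\cN_1$. So $k':=\log\sigma-k$ commutes with $\cN_1$. A positive definite $\rho\in Z_1$ thus has the form $\rho=(e^{k/2}be^{k/2})\,e^{k'}$ with $0<b\in\cN_1$, and
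\[
 \log\rho-\log\sigma=\log(e^{k/2}be^{k/2})-k\in\cN_1 .
\]
By Lemma~\ref{lem:derivation}, $\cP(\rho)=-i\tr\rho\,[H,\log\rho-\log\sigma]=i\tr\rho\,[H,\log\sigma]$. This expression is linear in $\rho$. It is nonnegative near $\sigma$ in $Z_1$ and zero at $\sigma$, so it vanishes on $Z_1$.

These zeros are minima of $\cP$. So the gradient of $\cP$ vanishes there, and the Hessian is positive semidefinite with $Z_1$ in its kernel. Taylor's formula at the point $\rho-E\rho\in Z_1$ and the continuity of the Hessian give the expansion.

(ii) Let $X=J_\sigma a$ with $a=a^*$, and $v=\sigma^{1/4}a\sigma^{1/4}$. The derivative of the logarithm at $\sigma$ is $J_\sigma^{-1}$. Therefore
\[
 Q_\sigma(X)=-\langle J_\sigma a,\cL^\dagger(a)\rangle=2\int_{-1/4}^{1/4}\Re\big\langle e^{sK_\sigma}v,\widehat B_s\,e^{sK_\sigma}v\big\rangle\,ds .
\]
The integrand is continuous and, by \eqref{accretive}, nonnegative. If $Q_\sigma(X)=0$, then its value at $s=0$ shows that $a\in\cN_1$. As $\cN_1$ is invariant under $K_\sigma$, it follows that $X\in Z_1$.

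So $Q_\sigma$ is positive definite on the range of $E$. By (i), $\cP(\rho)\ge c\|E\rho\|_2^2$ near $\sigma$ for some $c>0$. For a small fixed $\varepsilon>0$ and every faithful state $\rho$, convexity now gives
\[
 \cP(\rho)\ge\varepsilon^{-1}\cP\big((1-\varepsilon)\sigma+\varepsilon\rho\big)\ge c\,\varepsilon\|E\rho\|_2^2 .\qedhere
\]
\end{proof}

We also need the minimization problem that determines the constant in the linear theory. It is stated in terms of the Hilbert matrix in \cite[Lemmas 3.1 and 3.5]{AEMN}.

\begin{lemma}\label{lem:legendre}
Let $Q$ be a positive semidefinite quadratic form on a real vector space, and let $f$ be a polynomial of degree at most $m$ with values in this space, whose coefficient of $x^m$ is $Y/m!$. Then
\[
 \int_0^1Q(f(x))\,dx\ge\gamma_mQ(Y),\qquad\gamma_m:=\frac1{(2m+1)!\binom{2m}m}.
\]
There are real numbers $a_0=1,a_1,\dots,a_m$, depending only on $m$, such that equality holds for $f(x)=\sum_{p=0}^ma_p\frac{x^{m-p}}{(m-p)!}\,Y$.
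\end{lemma}
\begin{proof}
Expand $f$ in the Legendre polynomials of $[0,1]$ and keep only the term of degree $m$. The polynomial of this degree has leading coefficient $\binom{2m}m$ and squared norm $1/(2m+1)$.
\end{proof}

If $m_{HC}=0$, the entropy decays to first order in $t$ by \eqref{order}. The following theorem covers all other cases.

\begin{theorem}\label{thm:short}
Let \eqref{cont} be primitive with index $m:=m_{HC}\ge1$. Then
\[
 \eta(e^{t\cL},\sigma)=1-\frac{\alpha_m}{(2m+1)!\binom{2m}m}\,t^{2m+1}+o(t^{2m+1})\quad\text{for }t\to0+,
\]
where
\begin{equation}\label{alpha}
 \alpha_m:=\inf\bigg\{\frac{Q_\rho(\cL^m\rho)}{D(\rho\|\sigma)}\ :\ \rho\in Z_m\text{ a faithful state},\ \rho\ne\sigma\bigg\}\in(0,\infty).
\end{equation}
\end{theorem}
\begin{proof}
The set in \eqref{alpha} is not empty, because $\cN_m\ne\C I$. By continuity, $1-\eta(e^{t\cL},\sigma)$ is the infimum of $\Delta_t(\rho)/D(\rho\|\sigma)$ over faithful states $\rho\ne\sigma$. We bound $F(t):=t^{-2m-1}\big(1-\eta(e^{t\cL},\sigma)\big)$ from both sides.

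\emph{Upper bound.} Let $\rho$ be admissible in \eqref{alpha}. Following the ansatz in the proof of \cite[Theorem 3.3]{AEMN}, we set
\[
 \rho^{(t)}:=\sum_{p=0}^ma_p(t\cL)^p\rho
\]
with $a_p$ from Lemma~\ref{lem:legendre}. For small $t$ this is a faithful state, and $\rho^{(t)}\to\rho$. By \eqref{Zk},
\[
 Ee^{xt\cL}\rho^{(t)}=t^m\sum_{p=0}^ma_p\frac{x^{m-p}}{(m-p)!}\,E\cL^m\rho+\cO(t^{m+1}),
\]
uniformly in $x\in[0,1]$. Since $\rho\in Z_1$, formula \eqref{loss} and Lemmas~\ref{lem:P}(i) and~\ref{lem:legendre} give
\[
 \Delta_t(\rho^{(t)})=t^{2m+1}\big(\gamma_mQ_\rho(\cL^m\rho)+o(1)\big).
\]
Hence $\limsup_{t\to0+}F(t)\le\gamma_m\alpha_m$.

\emph{Lower bound.} Choose $t_k\to0+$ and faithful states $\rho_k=\sigma+r_kX_k$, with $r_k>0$ and $\|X_k\|_2=1$, such that
\[
 \frac{\Delta_{t_k}(\rho_k)}{t_k^{2m+1}D(\rho_k\|\sigma)}\ \longrightarrow\ F_*:=\liminf_{t\to0+}F(t)<\infty .
\]
We may assume that $r_k\to r\ge0$ and $X_k\to X$. By (F4) and the boundedness of $D(\cdot\|\sigma)$, we have $D(\rho_k\|\sigma)=\cO(r_k^2)$. So \eqref{loss} and Lemma~\ref{lem:P}(ii) show that the functions
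\[
 f_k(x):=t_k^{-m}Ee^{xt_k\cL}X_k=\sum_{j=0}^m\frac{x^j}{j!}\,t_k^{j-m}E\cL^jX_k+\cO(t_k)
\]
are bounded in $L^2(0,1)$. All norms on the polynomials of degree at most $m$ are equivalent, so the coefficients $t_k^{j-m}E\cL^jX_k$ are bounded. This has two consequences. First, $E\cL^jX=0$ for $j<m$, i.e., $X\in Z_m$. Second, a subsequence of $f_k$ converges uniformly to a polynomial $f$ whose coefficient of $x^m$ is $E\cL^mX/m!$.

The limit $\sigma+rX$ need not be faithful. We therefore fix $0<\theta<1$ and consider $\sigma+\theta r_kX_k$, which converges to the faithful state $\rho_\theta:=\sigma+\theta rX\in Z_m$. Since $\cP$ is convex and $\cP(\sigma)=0$, formula \eqref{loss} gives $\Delta_{t_k}(\rho_k)\ge\Delta_{t_k}(\sigma+\theta r_kX_k)$. With Lemmas~\ref{lem:P}(i) and~\ref{lem:legendre} we obtain
\begin{equation}\label{lower}
 \frac{\Delta_{t_k}(\rho_k)}{t_k^{2m+1}}\ge\theta^2r_k^2\Big(\int_0^1Q_{\rho_\theta}(f(x))\,dx+o(1)\Big)\ge\theta^2r_k^2\big(\gamma_mQ_{\rho_\theta}(\cL^mX)+o(1)\big).
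\end{equation}

If $r>0$, then $\rho_\theta$ is admissible in \eqref{alpha} and $\cL^m\rho_\theta=\theta r\cL^mX$. So \eqref{lower} gives
\[
 F_*\ge\gamma_m\alpha_m\,\frac{D(\rho_\theta\|\sigma)}{D(\sigma+rX\|\sigma)} .
\]
If $r=0$, then $\rho_\theta=\sigma$, and \eqref{lower} and (F4) give
\[
 F_*\ge\theta^2\gamma_m\frac{Q_\sigma(\cL^mX)}{\frac12\langle X,J_\sigma^{-1}X\rangle}\ge\theta^2\gamma_m\alpha_m .
\]
The last step holds because the fraction is the limit of the quotient in \eqref{alpha} along $\sigma+\varepsilon X$, $\varepsilon\to0$. In both cases, letting $\theta\to1$ yields $F_*\ge\gamma_m\alpha_m$.

Thus $F(t)\to\gamma_m\alpha_m$, and $\alpha_m>0$ by \eqref{order}.
\end{proof}

\section*{Conclusion}

Strict contraction of the quantum relative entropy with respect to a fixed reference state has been shown to persist under arbitrary tensor powers, also when complete contraction fails. Up to an absolute constant, the gap $1-\eta$ shrinks at most by the factor $\log\|\sigma^{-1}\|$. For primitive dynamics on $M_d$, contraction sets in after at most $2d-2$ steps, respectively at order at most $2d-1$ in time, uniformly in the number of copies. Both bounds are optimal, and the leading short-time constant for one copy is given by the variational formula \eqref{alpha}.

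Two questions are not settled here. The first is whether the logarithm in \eqref{tensor} can be replaced by an absolute constant. The second is the exact short-time constant of $\eta_\infty$.

\end{document}
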